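\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation and terminology}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\hat{\mathbb Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Solvable groups and Lie rings]{The cohomology of solvable groups of finite rank, up to finite groups}
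\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a solvable group of finite rank whose torsion radical is a \v{C}ernikov group, and let $A$ be any $\Z G$-module that is torsion-free of finite rank. We compute $H_n(G,A)$ and $H^n(G,A)$, up to finite groups, in terms of a nilpotent Lie ring attached to $G$. This gives necessary and sufficient conditions, in each dimension, for these groups to be finite, and it contains the finiteness theorem of Kropholler and Lorensen. For an arbitrary solvable group of finite rank, the computation applies once $A$ is localized at a prime.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to finite groups, the homology and cohomology of a large class of solvable groups with coefficients in a torsion-free module of finite rank. A solvable group $G$ has \emph{finite rank} if it has no infinite elementary abelian section. It has \emph{finite total rank} if, in addition, its largest normal torsion subgroup $\tau(G)$ is a \v{C}ernikov group. The second class contains all solvable minimax groups, and all solvable groups of finite rank that are finitely generated or virtually torsion-free.

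Our starting point is a theorem of P.~Kropholler and K.~Lorensen \cite[Theorem~A]{KL}. Let $G$ be a virtually torsion-free solvable group of finite rank, and let $\pi$ be its \emph{spectrum}, the set of primes $p$ for which it has a quasicyclic $p$-section. Let $A$ be a $\Z G$-module that is torsion-free of finite rank. They prove that all the groups $H_n(G,A)$ and $H^n(G,A)$ are finite if no nonzero submodule of $A$ has its spectrum inside $\pi$. Lorensen \cite{Lor} extends this to a class that includes the finitely generated solvable groups of finite rank, and shows that it fails for some minimax groups.

We remove the condition on the submodules of $A$ and identify the groups in question, whether or not they are finite. The answer involves a nilpotent Lie ring $L$ and a virtually abelian group $T$ acting on it. If $G$ is virtually torsion-free, we embed it densely in an algebraic group $\mathbf U\rtimes\mathbf T$ over $\Q$ that acts on $A\otimes\Q$. Here $\mathbf T$ is reductive, and $\mathbf U$ is unipotent of dimension equal to the Hirsch length $h(G)$. Write $g=u(g)t(g)$ accordingly. Then $T=t(G)$, and $L$ is the smallest $T$-invariant Lie ring containing $\log u(G)$. In general, $L$ is an extension of the Lie ring of $G/D$ by $D$, where $D$ is the divisible part of $\tau(G)$. In all cases $A$ has finite index in a module $A^\sharp$ on which $L$ and $T$ act.

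\begin{thmA}
Let $G$ be a solvable group of finite total rank and $A$ a $\Z G$-module that is torsion-free of finite rank. For every $n\ge0$, there are homomorphisms
\[
H_n(L,A^\sharp)^T\longrightarrow H_n(G,A)\qquad\text{and}\qquad H^n(L,A^\sharp)^T\longrightarrow H^n(G,A)
\]
with finite kernels and finite cokernels.
\end{thmA}

For vector spaces of characteristic zero as coefficients, such comparisons go back to K.~Nomizu \cite{Nom} and G.~D.~Mostow \cite{Mos2}. They have been developed by O.~Baues \cite{Bau}, by H.~Kasuya \cite{Kas1,Kas2}, and, for groups of finite rank, by M.~Golich, A.~L\'opez Neumann and M.~Pengitore \cite{GLP}. L.~Lambe and S.~Priddy \cite{LP} treat finitely generated torsion-free nilpotent groups after inverting small primes. These results do not decide finiteness for groups that are not polycyclic, since the homology can then be an infinite torsion group. In Theorem~A no prime is inverted.

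Section 2 compares the bar complex with the Chevalley--Eilenberg complex by integration, in the manner of W.~T.~van Est \cite{vE}. Polynomial simplices in unipotent groups occur in \cite{Yek,Day}, and the closest rational analogue of our map is that of \cite{Kas2}. We keep the denominators bounded and work modulo groups of finite exponent, as A.~Beilinson \cite{Bei} does for $p$-adic congruence subgroups.

In Section 3 we construct $L$ for virtually torsion-free groups. Section 4 deals with torsion and proves Theorem~A, in a form that allows many more coefficient modules (Theorem~\ref{general}). For this we cover $G$ by a group containing a $p$-adic vector space. Covers of that kind are obtained by a different method in \cite{KL2}.

The last section gives a necessary and sufficient condition for any one of the groups $H_n(G,A)$ and $H^n(G,A)$ to be finite (Theorem~\ref{degree}). Taken over all dimensions, it becomes the following optimal form of the theorem of Kropholler and Lorensen. Put $\fu=L\otimes\Q$ and $V=A\otimes\Q$. Let $A_p$ be the $p$-adic completion of $A^\sharp$, and put $\hat V=(\prod_pA_p)\otimes\Q$. The groups $H_n(L_p,A_p)$ and $H^n(L_p,A_p)$ come from the $p$-adically completed Chevalley--Eilenberg complexes, whose terms are free $\Z_p$-modules of finite rank.

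\begin{thmB}
Let $G$ and $A$ be as in Theorem~A.

\noindent{\rm(i)} The groups $H_n(G,A)$ are all finite if and only if, for every $n$, we have $H_n(\fu,V)^T=0$ and $\prod_pH_n(L_p,A_p)^T$ is finite.

\noindent{\rm(ii)} The groups $H^n(G,A)$ are all finite if and only if, for every $n$, we have $H^n(\fu,V)^T=H^n(\fu,\hat V)^T=0$ and $\prod_pH^n(L_p,A_p)^T$ is finite.
\end{thmB}

When $\tau(G)$ is not a \v{C}ernikov group, as happens for some groups in \cite{Lor}, we obtain less. Both theorems then apply provided that $pA=A$ for almost all $p$, and so after localizing at any prime (Corollary~\ref{local}). Example~\ref{last} shows that these local statements do not combine into a global one.

We end the introduction with our conventions and some standard facts.

\begin{notation}
An abelian group is \emph{bounded} if it has finite exponent. An \emph{isogeny} is a homomorphism with bounded kernel and cokernel. We work freely in the quotient of a module category by the bounded modules. This category is abelian, its morphisms are the fractions $f/m$, and $f/m$ is invertible exactly when $f$ is an isogeny. A \emph{quasi-isogeny} is a quasi-isomorphism of complexes in this category. Our chain complexes are bounded below, so one denominator suffices in any given dimension.

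For subsets $X,Y$ of a rational vector space, $X\preceq Y$ means that $mX\subseteq Y$ for some integer $m>0$. We write $\Z_p$ for the $p$-adic integers, and $\Zh=\prod_p\Z_p$. Unadorned tensor products and exterior powers are over $\Z$.

For a Lie ring $L$ and an $L$-module $B$, the Chevalley--Eilenberg complex $\Lambda L\otimes B$ has differential
\begin{multline*}
\partial(x_1\wedge\dots\wedge x_n\otimes b)=\sum_i(-1)^i\,x_1\wedge\cdots\hat x_i\cdots\wedge x_n\otimes x_ib\\
+\sum_{i<j}(-1)^{i+j}[x_i,x_j]\wedge x_1\wedge\cdots\hat x_i\cdots\hat x_j\cdots\wedge x_n\otimes b.
\end{multline*}
The torsion of $L$ will always act trivially on $B$. Homology and cohomology of $L$ are meant in the derived sense. Thus we resolve $L$ by a simplicial torsion-free Lie ring $\LL_\bullet$, and $B$ by a complex $I^\bullet$ of divisible modules. Then $H_*(L,B)$ and $H^*(L,B)$ are computed by the total complexes of $\Lambda\LL_\bullet\otimes B$ and $\Hom(\Lambda\LL_\bullet,I^\bullet)$. The choices do not matter, because exterior powers preserve weak equivalences of torsion-free simplicial abelian groups. One may take $\LL_\bullet=L$ if $L$ is torsion-free, and use $B$ in place of $I^\bullet$ if $B$ is divisible or profinite.

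For a group $\Gamma$, we let $E\Gamma$ be the simplicial set with $\Gamma^{n+1}$ as its set of $n$-simplices. Chains are normalized, and $C_*(\Gamma,B)=(C_*(E\Gamma)\otimes B)_\Gamma$.
\end{notation}

\begin{proposition}\label{facts}
Let $G$ be a solvable group of finite rank.

\noindent{\rm(i)} If $\tau(G)$ is finite, then $G$ is virtually torsion-free {\rm\cite[\S5.2]{LR}} and embeds in some $\mathrm{GL}_d(\Q)$ {\rm(\cite{Kop}; see also \cite{DP})}.

\noindent{\rm(ii)} If $B$ is a finite module, then $H_n(G,B)$ and $H^n(G,B)$ are finite {\rm(see \cite[Chapter~10]{LR})}.

\noindent{\rm(iii)} For each prime $p$, the quotient of $\tau(G)$ by its largest normal $p'$-subgroup is a \v{C}ernikov group {\rm\cite[Theorem~3.17]{KW}}.
\end{proposition}

\section{Integration}

This section proves the comparison on which the paper rests, Proposition~\ref{compare}. We shall need it for some groups of infinite rank, so we begin by isolating the relevant structure.

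\begin{definition}
Let $L$ be a torsion-free nilpotent Lie ring on which a group $T$ acts. Put $\fu=L\otimes\Q$ and $U=\exp\fu$. A \emph{frame} for a group $\Gamma$ is a homomorphism $\Gamma\to U\rtimes T$, written $g\mapsto u(g)t(g)$, with the following properties.
\begin{itemize}
\item[(F1)] $t(\Gamma)=T$ and $\log u(\Gamma)\preceq L$.
\item[(F2)] There are a normal subgroup $\Gamma_0$ of finite index and a subspace $\fn$ of $\fu$ containing $[\fu,\fu]$ and $(t(g)-1)\fu$ for all $g\in\Gamma_0$. Thus $\log u$ induces a homomorphism $\lambda:\Gamma_0\to\fu/\fn$. On its kernel $N$, the map $t$ is trivial and $u$ is injective. We identify $N$ with $u(N)$.
\item[(F3)] $L\cap\fn\preceq\log N$ and $(L+\fn)/\fn\preceq\lambda(\Gamma_0)$.
\end{itemize}
A \emph{representation} is a rational vector space $V$ with compatible actions of $\fu$ and $T$ such that $\fu^cV=0$ for some $c$. The group $\Gamma$ acts on it through $U\rtimes T$. We write $R(V)$ for the subring of $\End(V)$ generated by the images of $\Gamma$, $T$ and $L$.
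\end{definition}

Next we describe the modules on which taking $T$-invariants is almost exact. Let $\OO$ be $\Z$ or $\Zh$, and let $X$ be an $\OO T$-module. An \emph{averaging element} for $X$ is an $e\in\OO T$ whose augmentation is a positive integer, and such that $(t-1)e$ and $e(t-1)$ annihilate $X$ for all $t\in T$. We call $X$ \emph{reductive} if it has an averaging element over every subgroup of finite index in $T$.

\begin{lemma}\label{average}
{\rm(i)} Sections and finite direct sums of reductive modules are reductive.

\noindent{\rm(ii)} If $X$ is reductive, then $X^T\to X_T$ is an isogeny. Hence invariants and coinvariants are exact, up to isogeny, on reductive modules.

\noindent{\rm(iii)} A finite-dimensional semisimple $\Q T$-module is reductive over $\Z$. A finite-dimensional semisimple $\Q_pT$-module is reductive over $\Zh$.
\end{lemma}

\begin{proof}
An averaging element serves for every section, and a product of averaging elements serves for the direct sum. An averaging element of augmentation $m$ induces a map $X_T\to X^T$ whose composites with $X^T\to X_T$ are multiplication by $m$. This proves (i) and (ii). In (iii), let $k$ be the field. The module $X\oplus k$ remains semisimple over a subgroup $T_0$ of finite index. By the density theorem, an element of $kT_0$ acts on it as the projection onto the invariants. It remains to clear denominators.
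\end{proof}

We now construct the integration map. Let $s_0,\dots,s_n$ be the barycentric coordinates on the simplex $\Delta^n$. For $\sigma=(x_0,\dots,x_n)\in U^{n+1}$, there is a unique polynomial map $y=y_\sigma$ from $\Delta^n$ to $U$, with rational coefficients, such that
\[
\textstyle\sum_is_i\log(y^{-1}x_i)=0.
\]
Indeed, argue by induction on the nilpotency class. If $y$ is a solution modulo the center, with error $\varepsilon$, then $y\exp\varepsilon$ is the only solution congruent to it. By uniqueness, $y_\sigma$ is compatible with simplicial operators, left translations and homomorphisms. Comparing with a free nilpotent Lie algebra, we see that $\log y_\sigma$ is a Lie polynomial in the $\log x_i$. Its coefficients lie in $\Q[s_0,\dots,s_n]$ and depend only on $n$ and the class.

Put $\theta=y^{-1}dy$, and let $\theta^{\wedge j}$ be the $\Lambda^j\fu$-valued form $(\xi_1,\dots,\xi_j)\mapsto\theta(\xi_1)\wedge\dots\wedge\theta(\xi_j)$. Given a representation $V$, define
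\[
\varphi(\sigma)=\int_{\Delta^n}\theta^{\wedge n}\in\Lambda^n\fu,\qquad
\varphi_V(\sigma)=\int_{\Delta^n}\theta^{\wedge n}\otimes y^{-1}\in\Lambda^n\fu\otimes\End(V).
\]
Both vanish on degenerate simplices. We apply them to $E\Gamma$ by way of $u$.

\begin{lemma}\label{chain}
For every $R(V)$-module $B$, the rule $\sigma\otimes b\mapsto\varphi_V(\sigma)b$ defines a chain map
\[
\Phi:C_*(\Gamma,B)\longrightarrow(\Lambda L\otimes B)_T
\]
modulo bounded groups. It is natural in $B$ and in the frame.
\end{lemma}

\begin{proof}
By (F1) and the universal formula for $y_\sigma$, one integer $m>0$ multiplies $\varphi_V(\sigma)$ into $\Lambda^nL\otimes R(V)$ for all $n$-simplices $\sigma$ of $E\Gamma$. This group is torsion-free, so identities in it can be checked rationally. The equations $d\theta=-\frac12[\theta,\theta]$ and $d(y^{-1})=-\theta y^{-1}$ give
\[
d\bigl(\theta^{\wedge(n-1)}\otimes y^{-1}\bigr)=\partial\bigl(\theta^{\wedge n}\otimes y^{-1}\bigr).
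\]
Hence $\varphi_V\partial=\partial\varphi_V$ by Stokes's theorem. Finally, $y_{g\sigma}=u(g)\,t(g)y_\sigma t(g)^{-1}$. It follows that $\varphi_V(g\sigma)g=t(g)\varphi_V(\sigma)$, with $t(g)$ acting diagonally. So the map passes to coinvariants.
\end{proof}

If $Z$ is a central subgroup of $U$, then the multiplication $EZ\times EU\to EU$ gives a shuffle product $*$ on chains. Integration respects it.

\begin{lemma}\label{shuffle}
For $c\in C_*(EZ)$ and $\sigma\in C_*(EU)$, we have $\varphi(c*\sigma)=\varphi(c)\wedge\varphi(\sigma)$. In particular, $\varphi$ induces $\Lambda^j\log$ on $H_j(Z,\Z)=\Lambda^jZ$.
\end{lemma}

\begin{proof}
Let $c$ and $\sigma$ be simplices of dimensions $j$ and $i$. The shuffles triangulate $\Delta^j\times\Delta^i$. Since $Z$ is central, the map $y$ attached to each shuffle is the restriction of $y_cy_\sigma$, and its form $\theta$ is $\theta_c+\theta_\sigma$. Fubini's theorem gives the formula. The last assertion follows from $\varphi(1,z)=\log z$.
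\end{proof}

\begin{proposition}\label{compare}
Let $B$ be an $R(V)$-module with a commuting action of $\OO$. If every $\Lambda^nL\otimes B$ is a reductive $\OO T$-module, then $\Phi$ is a quasi-isogeny.
\end{proposition}

\begin{proof}
We make two reductions. Let $J$ consist of the elements of $R(V)$ that map $\fu^iV$ into $\fu^{i+1}V$ for every $i$. It is a nilpotent ideal, and $R(V)/J$ is torsion-free. By Lemma~\ref{average} and the five lemma, it suffices to treat the modules $J^iB/J^{i+1}B$. So we may assume that $B$ is just an $\OO T$-module, annihilated by $L$, and that $\Phi=\varphi\otimes1$.

Next, $\Phi$ is obtained from the map $(C_*(E\Gamma)\otimes B)_{\Gamma_0}\to(\Lambda L\otimes B)_{t(\Gamma_0)}$ by taking coinvariants under the finite group $\Gamma/\Gamma_0$. That operation is exact up to isogeny, and $E\Gamma_0\subseteq E\Gamma$ is a $\Gamma_0$-equivalence. So we may assume that $\Gamma=\Gamma_0$.

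We argue by induction on the number of nonzero terms in the series $\fn$, $[\fu,\fn]$, $[\fu,[\fu,\fn]],\dots$. Suppose that $\fn=0$. Then $L$ is abelian, $T$ acts trivially on it, and $\lambda$ embeds $\Gamma$ in $\fu$ with $\Gamma\preceq L\preceq\Gamma$. An averaging element for $B$ annihilates the kernel $B'$ of $B\to B_T$. It lifts to the commutative ring $\OO\Gamma$, which acts on $H_*(\Gamma,B')$ through the augmentation. Hence $H_*(\Gamma,B')$ is bounded, and we may replace $B$ by $B_T$. By Lemma~\ref{shuffle}, $\Phi$ now induces the evident isogeny between $\Lambda^n\Gamma\otimes B_T$ and $\Lambda^nL\otimes B_T$.

Suppose that $\fn\ne0$, and let $\fz$ be the last nonzero term of the series. It is central and $T$-invariant. Put $Z=N\cap\exp\fz$ and $L_Z=L\cap\fz$. By (F1) and (F3), $\log Z\preceq L_Z\preceq\log Z$. The group $\Gamma$ acts on $Z$ through $T$. Moreover, $\Gamma/Z$ inherits a frame with Lie ring $L/L_Z$, the same group $T$, and a shorter series.

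Filter $Z\backslash E\Gamma$ by the preimages of the skeleta of $E(\Gamma/Z)$. This gives the Hochschild--Serre filtration of $C_*(\Gamma,B)$. The projection is a principal bundle for the simplicial group $Z\backslash EZ$. So the Eilenberg--Zilber theorem gives
\[
E^1_{ij}=C_i(\Gamma/Z,\Lambda^jZ\otimes B).
\]
Explicitly, if $c$ is a cycle representing $\zeta\in\Lambda^jZ$ and $\sigma$ lifts the simplex $\bar\sigma$, then $\bar\sigma\otimes\zeta\otimes b$ is represented, up to sign, by $(c*\sigma)\otimes b$.

Filter $\Lambda^nL$ by the subgroups $\Lambda^{n-i}L_Z\wedge\Lambda^iL$. The factors are the torsion-free groups $\Lambda^i(L/L_Z)\otimes\Lambda^{n-i}L_Z$. The differential lowers the filtration, because $L_Z$ is central. By Lemma~\ref{average}, the resulting spectral sequence for $(\Lambda L\otimes B)_T$ has, up to isogeny,
\[
E^1_{ij}=\bigl(\Lambda^i(L/L_Z)\otimes\Lambda^jL_Z\otimes B\bigr)_T,
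\]
and $d^1$ is, up to sign, the differential of $L/L_Z$.

For an $n$-simplex of filtration $i$, the form $\theta$ modulo $\fz$ is pulled back from a simplex of dimension at most $i$. Hence $\Phi$ preserves the filtrations. By Lemma~\ref{shuffle}, the map on the $j$th row of $E^1$ is the map $\Phi$ for $\Gamma/Z$, combined with the isogeny between $\Lambda^jZ\otimes B$ and $\Lambda^jL_Z\otimes B$. The modules $\Lambda^i(L/L_Z)\otimes\Lambda^jL_Z\otimes B$ are sections of $\Lambda^{i+j}L\otimes B$, so the inductive hypothesis applies. Thus $\Phi$ is an isogeny on each $E^2_{ij}$. Both filtrations are finite in each dimension, and the result follows.
\end{proof}

\section{Virtually torsion-free groups}

Throughout this section, $Q$ is a virtually torsion-free solvable group of finite rank. We construct a frame for it. The first lemma is familiar from the theory of algebraic hulls; see \cite{AN,DP}. We shall use repeatedly that a subgroup of finite rank in the multiplicative group of a number field is finitely generated.

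\begin{lemma}\label{hull}
For any finite-dimensional linear action of $Q$ in characteristic zero, the unipotent radical of the Zariski closure of the image has dimension at most $h(Q)$. Equality holds for some faithful action over $\Q$.
\end{lemma}

\begin{proof}
Let $Q_1$ be a normal subgroup of finite index with connected closure $\mathbf H_1$. Let $N_1$ consist of the elements of $Q_1$ that act unipotently, and let $\mathbf N_1$ be its closure. Then $\dim\mathbf N_1\le h(N_1)$, with equality for a faithful action over $\Q$. The group $\mathbf H_1/\mathbf N_1$ is abelian, and its unipotent part is spanned by an image of $Q_1/N_1$. This proves the inequality.

Now start from a faithful action over $\Q$. Then $Q_1/N_1$ lies in the rational points of a torus, so it is finitely generated. Shrink $Q_1$ so that $Q_1/N_1\cong\Z^r$. Take a unipotent action of $\Z^r$ with closure of dimension $r$, induce it from $Q_1$ to $Q$, and add it to the given action. This achieves equality.
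\end{proof}

Fix an action for which equality holds, and let $\mathbf H$ be the closure of $Q$. By \cite{Mos1}, there is a decomposition $\mathbf H=\mathbf U\rtimes\mathbf T$ over $\Q$, where $\mathbf U$ is the unipotent radical, and every reductive $\Q$-subgroup is conjugate into $\mathbf T$ under $U=\mathbf U(\Q)$. Let $\fu=\log U$, and let $u(g)$ be the component of $g\in Q$ in $U$.

Let $V$ be a finite-dimensional $kQ$-module, where $k$ is $\Q$ or $\Q_p$. The closure $\mathbf H_V$ of $Q$ in $\mathbf H\times\mathrm{GL}(V)$ maps onto $\mathbf H$. By Lemma~\ref{hull}, its unipotent radical maps isomorphically onto $\mathbf U$. Hence $\mathbf H_V=\mathbf U\rtimes\mathbf T_V$ over $k$, where $\mathbf T_V$ is the preimage of $\mathbf T$. Thus $\fu$ acts nilpotently on $V$. Also, $g\mapsto u(g)^{-1}g\in\mathbf T_V(k)$ is a virtually diagonalizable, and so semisimple, action of $Q$ on $V$.

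Given finitely many such modules $V$, let $t(g)$ be the tuple formed by the elements $u(g)^{-1}g$ of $\mathbf T$ and of the groups $\mathbf T_V$. Put $T=t(Q)$. Each $V$ is now a representation in the sense of Section 2, and we call it \emph{standard}. Let $\bar L$ be the smallest $T$-invariant Lie subring of $\fu$ containing $\log u(Q)$. By density, it spans $\fu$. The rings $R(V)$ are formed using $Q$, $T$ and $\bar L$.

\begin{lemma}\label{small}
Let $A$ be a $Q$-invariant subgroup of a representation $V$. Then $R(V)A\preceq A$ in each of the following cases:

\noindent{\rm(a)} $TA\preceq A$;

\noindent{\rm(b)} $V$ is standard over $\Q_p$, and $A$ is a $\Z_p$-lattice in $V$;

\noindent{\rm(c)} $V$ is standard over $\Q$.
\end{lemma}

\begin{proof}
Call a set $\Sigma\subseteq\End(V)$ \emph{small} if $\Sigma A\preceq A$. Smallness is preserved by finite unions, finite products and additive spans. In case (a), $T$ is small, and so is $u(Q)\subseteq QT$. Therefore the $T$-conjugates of $u(Q)-1$ and of $\log u(Q)$ form a small set. They lie in a nilpotent algebra, so they generate a small ring $J$. Since $R(V)\subseteq(\Z+J)\Z T$, this proves (a).

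It remains to show that $T$ is small in the other two cases. The elements $g$ and $t(g)$ have the same eigenvalues, since they agree on each $\fu^iV/\fu^{i+1}V$. In case (b) these are $p$-adic units. A virtually diagonalizable group with unit eigenvalues is relatively compact, hence small.

In case (c), the image of $T$ in $\mathbf T_V(\Q)$ is finitely generated and virtually abelian. So it is a product of finitely many cyclic subgroups $\langle t(g)\rangle$. Let $g=vs$ be the Jordan decomposition in $\mathbf H_V$. Then $v\in U$, and $s=x\,t(g)x^{-1}$ for some $x\in U$. Thus
\begin{equation}\label{jordan}
g^j=v^jx\,t(g)^jx^{-1}\qquad(j\in\Z).
\end{equation}
By density, each element of $U$ acts as a rational combination of elements of $Q$. Hence $\{x,x^{-1}\}$ is small, and so is $\langle v\rangle$, by the binomial theorem. Now \eqref{jordan} shows that $\langle t(g)\rangle$ is small.
\end{proof}

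We also need a known property of the Mal'cev correspondence; compare \cite[Chapter~6]{Seg}.

\begin{lemma}\label{malcev}
If $N\le U$ and $L_N$ is the Lie ring generated by $\log N$, then $L_N\preceq\log N$.
\end{lemma}

\begin{proof}
We show that $\gamma_iL_N\preceq\log N$ by descending induction on $i$. The Baker--Campbell--Hausdorff formula provides integers $d,d'>0$, depending only on the class, with the following properties. Each $x\in\gamma_iL_N$ is congruent modulo $d^{-1}\gamma_{i+1}L_N$ to $\log g$, where $g\in N$ is a product of commutators of weight $i$. Furthermore, $\log(g^{-m}e^{mx})\in(m/d')\gamma_{i+1}L_N$ for all $m>0$. For a suitable $m$, independent of $x$, it follows that $e^{mx}\in N$.
\end{proof}

\begin{proposition}\label{frame}
The homomorphism $Q\to U\rtimes T$ is a frame with Lie ring $\bar L$.
\end{proposition}

\begin{proof}
Property (F1) holds by definition. Put $N_1=Q\cap U$, $L_1=L_{N_1}$ and $\fn_1=\Q L_1$. We claim that
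\begin{equation}\label{claim}
\bar L\preceq L_1+F\quad\text{for some finitely generated subgroup $F$ of $\fu$.}
\end{equation}
The closure of $N_1$ contains the derived group of the identity component $\mathbf H^0$. So $[\fu,\fu]\subseteq\fn_1$ and $\fu=\fn_1+\fu^{\mathbf T^0}$. Let $F$ be a finitely generated $T$-invariant subgroup spanning $\fu^{\mathbf T^0}$. Lemma~\ref{small}(c), applied to the adjoint action, gives $R(\fn_1)L_1\preceq L_1$. Hence $L_2=R(\fn_1)L_1+F$ is $T$-invariant, spans $\fu$, and satisfies $[L_2,L_2]\preceq L_2$.

Consider the sets $\Sigma\subseteq U$ with $\log\Sigma\preceq L_2$. A product of two such sets is another, and so is the union of the $T$-conjugates of one. They include $N_1$ and all cyclic subgroups of $U$. By \eqref{jordan}, they include $u(\langle g\rangle)$ for each $g\in Q$. Now $Q$ is the product of $N_1$ and finitely many cyclic subgroups, and
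\begin{equation}\label{cocycle}
u(gh)=u(g)\,t(g)u(h)t(g)^{-1}.
\end{equation}
So $\log u(Q)\preceq L_2$. Since $\fu$ is nilpotent, \eqref{claim} follows.

The group $T$ has finite rank. It virtually embeds in a finite product of multiplicative groups of number fields and $p$-adic fields, and such a product has finite torsion subgroup. Hence $T$ has a torsion-free abelian normal subgroup $T_0$ of finite index that maps into $\mathbf T^0$. Put $Q_0=t^{-1}(T_0)$, $N=\ker t$ and $\fn=\Q L_N$. As $Q_0$ is dense in $\mathbf H^0$ and $Q_0/N$ is abelian, $\fn$ contains the subspaces listed in (F2), and $\lambda(Q_0)$ spans $\fu/\fn$. This space has dimension $h(Q)-h(N)=h(T_0)$. Since $Q_0/N\cong T_0$ is torsion-free, $\ker\lambda=N$. This proves (F2).

Finally, $N_0=N_1\cap Q_0$ has finite index in $N_1$, so $L_1\preceq\log N_0$ by Lemma~\ref{malcev}. Together with \eqref{claim}, this gives the second half of (F3). It also gives $\bar L\cap\fn_1\preceq\log N_0$. The first half follows, because $\fn\cap\log N_0=\log N$.
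\end{proof}

\section{Groups with torsion}

In this section we prove Theorem~A. Let $G$ have finite total rank, and let $V$ be a finite-dimensional $\Q G$-module. Let $D$ be the divisible abelian subgroup of finite index in $\tau(G)$. Then $Q=G/D$ is virtually torsion-free. The group $D$ acts trivially on $V$, since torsion subgroups of $\mathrm{GL}(V)$ are finite.

Write $D=W/M$, where $M=\Hom(\Q/\Z,D)$ and $W=M\otimes\Q$. Thus $W$ is a finite direct sum of finite-dimensional $\Q_pQ$-modules $W_p$, and $M$ is a $\Zh$-lattice in it. We apply Section 3 to $Q$ and to the modules $V$ and $W_p$.

Enlarging $M$ to another $Q$-invariant lattice amounts to dividing $G$ by a finite subgroup of $D$. For coefficients on which $D$ acts trivially, this changes homology and cohomology only by natural isogenies. We shall therefore enlarge $M$ freely. By Lemma~\ref{small}(b), we can always keep it invariant under $R(W)$.

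For a $T$-equivariant cochain $f$ on $\Lambda^n\fu$ with values in a representation, put
\[
(\Psi f)(\sigma)=\int_{\Delta^n}y\cdot f(\theta^{\wedge n})\qquad(\sigma\in Q^{n+1}).
\]
The proof of Lemma~\ref{chain} shows that $\Psi f$ is a homogeneous cochain of $Q$, that $\Psi$ commutes with coboundaries, and that its denominators are bounded. We use it to transfer the extension class of $G$ to $\bar L$.

\begin{lemma}\label{class}
After enlarging $M$, there is a $T$-equivariant map $\omega:\Lambda^2\fu\to W$ such that $d\omega(\Lambda^3\bar L)\subseteq M$, and $\Psi\omega$ modulo $M$ represents the class $\xi\in H^2(Q,W/M)$ of $G$.
\end{lemma}

\begin{proof}
The Pontryagin dual of $D$ is a lattice in the dual of $W$. Apply Proposition~\ref{compare} to it with $\OO=\Zh$, and dualize by $\Hom_{\Zh}(-,\Q/\Z)$. This functor is exact here, as only finitely many primes occur. We obtain a quasi-isogeny $\Hom(\Lambda\bar L,D)^T\to C^*(Q,D)$. In dimensions at most three, multiplying by some $k>0$ makes it an actual cochain map. That map sends the reduction of an equivariant $W$-valued cochain $f$ to the reduction of $k\Psi f$.

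So some multiple $m\xi$, with $m>0$, is the image of an equivariant cocycle $\Lambda^2\bar L\to D$. This lifts to a homomorphism $\omega_1:\Lambda^2\bar L\to W$, because $\Ext_{\Z}(\Lambda^2\bar L,M)=0$. Applying an averaging element, and increasing $m$ accordingly, we make $\omega_1$ equivariant. Now replace $M$ by $m^{-1}M$ and take $\omega=(k/m)\omega_1$.
\end{proof}

The next lemma makes $\omega$ a coboundary, modulo a compact subgroup, in a larger module.

\begin{lemma}\label{efface}
After enlarging $M$ again, there exist:

\noindent{\rm(a)} a representation $W'\supseteq W$ that is a finite sum of finite-dimensional $\Q_p$-representations, on each of which $T$ is virtually diagonalizable;

\noindent{\rm(b)} an $R(W')$-invariant, finitely generated $\Zh$-submodule $K$ of $W'$ with $K\cap W=M$;

\noindent{\rm(c)} a $T$-equivariant linear map $\beta:\fu\to W'$ such that $\kappa=\omega-d\beta$ maps $\Lambda^2\bar L$ into $K$, and $\Psi\kappa$ has its values in $K$.
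\end{lemma}

\begin{proof}
Let $\mathcal P=\Q[\mathbf U]\otimes W$ be the space of polynomial maps $U\to W$. Let $U$ act on it by right translation, and $T$ by $(tf)(y)=tf(t^{-1}yt)$. We embed $W$ equivariantly by sending $w$ to the map $y\mapsto yw$. Evaluation on left-invariant vector fields identifies the polynomial de Rham complex of $U$, with values in $W$, with $\Hom(\Lambda\fu,\mathcal P)$.

Let $\eta$ be the homotopy operator of the Poincar\'e lemma for the contraction $(s,y)\mapsto y^s$. It commutes with $T$. Put $\beta=\eta\omega$. Then $\kappa=\eta\,d\omega$, that is,
\begin{equation}\label{poincare}
\kappa(v_1,v_2)(e^x)=\int_0^1e^{sx}\,d\omega\bigl(x,\,q_s(\operatorname{ad}x)v_1,\,q_s(\operatorname{ad}x)v_2\bigr)\,ds,
\end{equation}
where $q_s(z)=(1-e^{-sz})/(1-e^{-z})$. Take $W'=\mathcal P_0\otimes W$, where $\mathcal P_0$ is a finite-dimensional $(U\rtimes T)$-invariant subspace of $\Q[\mathbf U]$ so large that $W'$ contains $W$ and $\beta(\fu)$.

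The subgroup $S$ generated by $u(Q)$ is $T$-invariant by \eqref{cocycle}. It is Zariski dense in $\mathbf U$, and $\log S\preceq\bar L$. Let $K_0=\{f\in W':f(S)\subseteq M\}$. It contains $M$ and is invariant under $S$ and $T$, hence under $Q$. It is finitely generated over $\Zh$, because an element of $W'$ is determined by its values on a fixed finite subset of $S$.

The power series in \eqref{poincare} terminate, by nilpotency. Hence $\kappa(\Lambda^2\bar L)\preceq K_0$. By Lemma~\ref{small}(a), $K_1=R(W')K_0$ is also finitely generated. The set of values of $\Psi\kappa$ is $\preceq K_1$. So we may take $K=m^{-1}K_1$ for a suitable $m$, and replace $M$ by $K\cap W$.
\end{proof}

\begin{definition}
With $M$ chosen in this way, the \emph{Lie ring $L$ of $G$} is the extension of $\bar L$ by $D=W/M$ whose cocycle is $\omega$ modulo $M$. It is nilpotent, $T$ acts on it, and $L\otimes\Q=\fu$. If $G$ is virtually torsion-free, then $L=\bar L$.
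\end{definition}

Our results hold whichever choices are made in this construction. We now resolve $G$ and $L$ simultaneously. Put $\tilde D=W+K$, so that $\tilde D/K=D$. Let $\tilde D_j\subseteq\tilde D^{j+1}$ consist of the tuples whose entries are congruent modulo $K$.

\begin{proposition}\label{resolve}
There are simplicial resolutions $\Gamma_\bullet\to G$ and $\LL_\bullet\to L$, and frames for the $\Gamma_j$ with Lie rings $\LL_j$ and group $T$. The frames are compatible with the simplicial operators and with the frame of $Q$. As a simplicial $\Z T$-module, $\LL_\bullet\cong\tilde D_\bullet\oplus\bar L$.
\end{proposition}

\begin{proof}
Put $b(g)=(\Psi\beta)(1,g)$. Embed $W'$ diagonally in $(W')^{j+1}$, and define
\begin{align*}
\Gamma_j&=\{(w,g)\in(W')^{j+1}\rtimes Q:\ w-b(g)\in\tilde D_j\},\\
\LL_j&=\{(w,x)\in(W')^{j+1}\rtimes\bar L:\ w-\beta(x)\in\tilde D_j\}.
\end{align*}
The coboundaries of $b$ and $\beta$ are $\Psi\omega-\Psi\kappa$ and $\omega-\kappa$. They have values in $\tilde D$, so $\Gamma_j$ is a group and $\LL_j$ is a Lie ring. Reducing them modulo $K$ shows that $\Gamma_0/K\cong G$ and $\LL_0/K\cong L$. Moreover, $\Gamma_j$ and $\LL_j$ are the $(j+1)$-fold fiber products of the $0$th terms over $G$ and $L$. Hence they form resolutions. The splitting of $\LL_\bullet$ is given by $\beta$.

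Let $\epsilon(x)=(e^x-1)/x$. If $u(g)=e^x$, then $b(g)=\epsilon(x)\beta(x)$, by the definition of $\Psi$. In $(W')^{j+1}\rtimes U$ we have $\exp(w,x)=(\epsilon(x)w,e^x)$. Thus
\begin{equation}\label{exp}
\exp(\beta(x)+d,\,x)=(b(g)+\epsilon(x)d,\,u(g)).
\end{equation}
Define $u(w,g)=(w,u(g))$ and $t(w,g)=t(g)$. The series $\epsilon(x)^{\pm1}$ terminate, and $\tilde D_j$ is $\bar L$-invariant. So \eqref{exp} gives (F1). For (F2), take the preimages of $Q_0$ and $\fn$. The second half of (F3) is inherited from $Q$. For the first half, choose $m$ so that $mx\in\log N$ and $m\epsilon(mx)\tilde D_j\subseteq\tilde D_j$ for all $x\in\bar L\cap\fn$, and apply \eqref{exp} to $mx$ and $md$.
\end{proof}

Since $\Q\tilde D=\Q K$, we have $\tilde D_j\otimes\Q=(\Q K)^{j+1}$. This simplicial $\Q T$-module is contractible. Therefore
\begin{equation}\label{rational}
\Lambda^i\LL_\bullet\otimes\Q\longrightarrow\Lambda^i\fu\quad\text{is a $T$-equivariant homotopy equivalence}
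\end{equation}
for every $i$. In particular, $L$ and $\fu$ have the same homology and cohomology with coefficients in a rational vector space. We can now prove the general form of Theorem~A.

\begin{theorem}\label{general}
Let $R=R(V)$. For every $R$-module $B$ and every $n$, there are isogenies
\[
H_n(L,B)^T\longrightarrow H_n(G,B)\qquad\text{and}\qquad H^n(L,B)^T\longrightarrow H^n(G,B).
\]
Modulo bounded groups, these isomorphisms can be chosen naturally in $B$.
\end{theorem}

\begin{proof}
We first take the ring $R$ itself as the coefficient module, and call it $P$. For homology, $G$, $T$ and $L$ act by left multiplication. For cohomology, they act by $g\cdot r=rg^{-1}$, $t\cdot r=rt^{-1}$ and $x\cdot r=-rx$. In both cases $P_\Q=P\otimes\Q$ is a finite-dimensional representation on which $T$ is virtually diagonalizable. Multiplication on the other side makes all the complexes and maps below $R$-linear.

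For a coefficient module $B'$, let $C(B')$ and $X(B')$ be the total complexes of $C_*(\Gamma_\bullet,B')$ and $\Lambda\LL_\bullet\otimes B'$. The map $C(B')\to C_*(G,B')$ is a quasi-isomorphism, since $\Gamma_\bullet^{\,n}$ resolves the set $G^n$ for each $n$. Lemma~\ref{chain} gives a map $\Phi:C(B')\to X(B')_T$. We show that it is a quasi-isogeny for $B'=P_\Q/P$ and for $B'=P_\Q$.

In the first case, $\Lambda^i\LL_j\otimes B'$ is the sum over $a$ of the modules $\Lambda^a\tilde D_j\otimes\Lambda^{i-a}\bar L\otimes B'$. The summand with $a=0$ is a quotient of $\Lambda^i\fu\otimes P_\Q$. Since $B'$ is torsion, the other summands are unchanged if $\Lambda^a\tilde D_j$ is formed over $\Zh$. They are therefore quotients of finite sums of finite-dimensional semisimple $\Q_pT$-modules. By Lemma~\ref{average}, all these modules are reductive over $\Zh$. So Proposition~\ref{compare} applies to each $\Gamma_j$, and the claim follows on passing to total complexes.

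In the second case, put $Y=\Lambda\fu\otimes P_\Q$. Filter the cone of $X(P_\Q)\to Y$ by exterior degree. In each dimension the filtration is finite and split, and its factors are contractible by \eqref{rational}. So this map is a homotopy equivalence, linear over $R$ and $T$. Also, $C_*(G,P_\Q)\to C_*(Q,P_\Q)$ is a quasi-isomorphism, because $D$ is locally finite. The claim now follows from Proposition~\ref{compare} for $Q$.

Choose a homotopy inverse $Y\to X(P_\Q)$. Let $F$ be the mapping fiber of the composite $Y\to X(P_\Q/P)$. The sequence $0\to P\to P_\Q\to P_\Q/P\to0$ joins $X(P)$ to $F$ by $T$-equivariant quasi-isomorphisms. By the two claims, it also joins $C_*(G,P)$ to $F_T$ by quasi-isogenies.

Let $\mathcal H$ be the functor $\Tor_n^R(-,B)$ or $\Ext^n_R(-,B)$ on complexes, as appropriate. It takes quasi-isogenies to isogenies. The complex $C_*(G,P)$ is $R$-free, so $\mathcal H$ takes it to $H_n(G,B)$ or $H^n(G,B)$. Likewise, $\mathcal H(X(P))$ is $H_n(L,B)$ or $H^n(L,B)$. For homology, this holds because $X(P)$ is $R$-flat. For cohomology, it holds because injective modules over the torsion-free ring $R$ are divisible. So it remains to compare $\mathcal H(F)^T$ with $\mathcal H(F_T)$.

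By Lemma~\ref{average}(ii), $F$ is isogenous to $F_T\oplus F'$, where $F'=\ker(F\to F_T)$. Let $X'$ and $Y'$ be the corresponding kernels in $X(P_\Q/P)$ and $Y$. In the dimensions that matter, $X'$ is annihilated by an averaging element in $\Zh T$, and $Y'$ by one in $\Z T$. Now $F'$ is the mapping fiber of $Y'\to X'$. Its long exact sequence gives $\mathcal H(F')$ a series with two factors. Each embeds in a module annihilated by an element whose augmentation is a positive integer. (For homology, we use here that a quotient of a torsion $\Zh T$-module is a $\Zh T$-module.) Hence $\mathcal H(F')^T$ is bounded, as required. None of the maps of complexes depends on $B$, which gives naturality.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Take $V=A\otimes\Q$ and $A^\sharp=R(V)A$. By Lemma~\ref{small}(c), $A^\sharp/A$ is bounded, and hence finite. So Theorem~\ref{general} provides homomorphisms as stated, with bounded kernels and cokernels.

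For each $m>0$, the groups $\LL_j/m\LL_j$ are finite. Hence $L$ has finite homology and cohomology groups with coefficients in $A^\sharp/mA^\sharp$. By the long exact sequences, bounded subgroups of $H_n(L,A^\sharp)$ and $H^n(L,A^\sharp)$ are finite. In the same way, Proposition~\ref{facts}(ii) shows that bounded quotients of $H_n(G,A)$ and $H^n(G,A)$ are finite.
\end{proof}

For localized coefficients, no restriction on $\tau(G)$ is needed.

\begin{corollary}\label{local}
Let $G$ be any solvable group of finite rank. Let $A$ be a $\Z G$-module that is torsion-free of finite rank, with $pA=A$ for almost all primes $p$. Then $G$ acts on $A$ through a quotient $G/O$ of finite total rank, and the conclusion of Theorem~A holds for $G$ with the $L$ and $T$ of $G/O$.
\end{corollary}

\begin{proof}
Let $O$ be the largest normal torsion subgroup that acts trivially on $A$ and has no elements of order $p$ whenever $pA\ne A$. By Proposition~\ref{facts}(iii), $\tau(G)/O$ embeds in a finite product of \v{C}ernikov groups. The group $O$ is locally finite, and the orders of its elements are invertible on $A$. So $G$ and $G/O$ have the same homology and cohomology with coefficients in $A$.
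\end{proof}

\section{Finiteness}

We now decide when the groups in Theorem~A are finite. By that theorem, they are finite as soon as they are bounded, and we may assume that $A=A^\sharp$. Put $\hat A=\prod_pA_p$ and $V_p=A_p\otimes\Q$.

Let $X_p$ be the $p$-adic completion of the total complex $X$ of $\Lambda\LL_\bullet\otimes A$. We define $H_n(L_p,A_p)=H_n(X_p)$. We let $H^n(L_p,A_p)$ be the cohomology of the total complex of $\Hom(\Lambda\LL_\bullet,A_p)$, which is $H^n(L,A_p)$. These are finitely generated $\Z_p$-modules. Put
\[
\Pi^n=H^n(L,\hat A)^T=\prod_pH^n(L_p,A_p)^T.
\]
The maps in the theorem below are induced by $X\to X_p$ and by changes of coefficients.

\begin{theorem}\label{degree}
Let $n$ be any integer.

\noindent{\rm(i)} $H_n(G,A)$ is finite if and only if the following hold:
\begin{itemize}
\item[(a)] $H_n(\fu,V)^T=0$;
\item[(b)] for each $p$, the image of $H_{n+1}(\fu,V)^T$ spans $H_{n+1}(L_p,A_p)^T\otimes\Q$ over $\Q_p$;
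\item[(c)] $H_n(L_p,A_p)^T$ is torsion-free for almost all $p$.
\end{itemize}

\noindent{\rm(ii)} $H^n(G,A)$ is finite if and only if the following hold:
\begin{itemize}
\item[(a)] $H^n(\fu,V)^T\oplus(\Pi^n\otimes\Q)\to H^n(\fu,\hat V)^T$ is injective;
\item[(b)] $\Pi^{n-1}\otimes\Q\to H^{n-1}(\fu,\hat V)^T$ is surjective and, for each $p$, the image of $H^{n-1}(\fu,V)^T$ spans $H^{n-1}(\fu,V_p)^T$ over $\Q_p$;
\item[(c)] $H^n(L_p,A_p)^T$ is torsion-free for almost all $p$.
\end{itemize}
\end{theorem}

The proof uses two elementary facts.

\begin{lemma}\label{adele}
{\rm(i)} For each $p$, let $H_p$ be a $\Z_p$-lattice in a finite-dimensional $\Q_p$-space $Y_p$. Let $Y_0$ be a rational vector space with linear maps $Y_0\to Y_p$ that induce a map $Y_0\to\bigoplus_pY_p/H_p$. This map has bounded cokernel if and only if the image of $Y_0$ spans every $Y_p$.

\noindent{\rm(ii)} A countable module over $\Zh\otimes\Q$ is zero.
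\end{lemma}

\begin{proof}
In (i) the cokernel is divisible, so it is bounded only if it is zero. This can be tested on each primary component. Since $H_p$ is open, the image of $Y_0$ in $Y_p/H_p$ is that of its $\Q_p$-span. The assertion follows.

For (ii), let $0<\alpha<1$ be real. Define $x_\alpha\in\Zh$ to have $p$-component $\sum_ia_ip^i$, where $0.a_0a_1\ldots$ is an expansion of $\alpha$ in base $p$. If $\alpha\ne\alpha'$, then $x_\alpha-x_{\alpha'}$ is nonzero at every prime and a unit at all large primes. So it is invertible in $\Zh\otimes\Q$. Hence, for $v\neq0$, the elements $x_\alpha v$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
(i) We use Theorem~\ref{general} and the sequence $0\to A\to V\to V/A\to0$. They show that $H_n(G,A)$ is bounded if and only if (a) holds and the map
\[
H_{n+1}(\fu,V)^T\longrightarrow H_{n+1}(L,V/A)^T
\]
has bounded cokernel. The target is computed from $\bigoplus_pX_p\otimes\Q/\Z$. As in the proof of Theorem~\ref{general}, this complex has reductive terms. An averaging element for it serves for all the $X_p$ at once. So the universal coefficient theorem gives a sequence
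\[
0\to\bigoplus_pH_{n+1}(X_p)^T\otimes\Q/\Z\to H_{n+1}(L,V/A)^T\to\bigoplus_p\tau\bigl(H_n(X_p)^T\bigr)\to0
\]
that is exact up to isogeny. Our map factors through the first term. By Lemma~\ref{adele}(i), its cokernel there is bounded exactly when (b) holds. The last term is bounded exactly when (c) holds.

(ii) The sequence $0\to A\to V\oplus\hat A\to\hat V\to0$ is exact. By Theorem~\ref{general}, $H^n(G,A)$ is bounded if and only if the map
\[
\alpha^i:H^i(\fu,V)^T\oplus\Pi^i\longrightarrow H^i(\fu,\hat V)^T
\]
has bounded kernel for $i=n$ and bounded cokernel for $i=n-1$. The kernel of $\alpha^n$ contains the torsion subgroup of $\Pi^n$, and equals it exactly when (a) holds. That subgroup is bounded exactly when (c) holds.

Let $Y$ be the target of $\alpha^{n-1}$, and let $Y_0$ and $H$ be the images of the two summands. The cokernel is divisible, so if it is bounded, then $Y=Y_0+H$. In that case $Y/\Q H$ is a countable module over $\Zh\otimes\Q$, so $Y=\Q H$. This is the first half of (b). Given that half, $Y/H$ is a torsion $\Zh$-module. Its $p$-component is the quotient of $H^{n-1}(\fu,V_p)^T$ by a lattice. By Lemma~\ref{adele}(i), the cokernel is then bounded exactly when the second half of (b) holds.
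\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
The conditions of Theorem~B plainly imply those of Theorem~\ref{degree} for all $n$. Conversely, assume the latter for all $n$.

For homology, (a) and (b) make each $H_n(L_p,A_p)^T$ finite, and (c) makes almost all of them zero.

For cohomology, (a) and the first half of (b) give $H^n(\fu,V)^T=0$. The second half of (b) then gives $H^n(\fu,V_p)^T=0$. So each $H^n(L_p,A_p)^T$ is finite by (a), and $\Pi^n$ is finite by (c). Finally, $H^n(\fu,\hat V)^T=0$ by (b).
\end{proof}

Under the hypothesis of Kropholler and Lorensen, the invariants vanish already in the complexes.

\begin{corollary}[{\cite[Theorem~A]{KL}}]
Let $G$ be virtually torsion-free with spectrum $\pi$, and suppose that no nonzero submodule of $A$ has its spectrum inside $\pi$. Then $(\Lambda\fu\otimes V)^T=\Hom(\Lambda\fu,V)^T=0$, and all the groups $H_n(G,A)$ and $H^n(G,A)$ are finite.
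\end{corollary}

\begin{proof}
By a $\pi$-unit we mean a unit of the integral closure of $\Z[\pi^{-1}]$ in $\bar\Q$. Let $T_0$ be as in Proposition~\ref{frame}, and small enough to be diagonalizable on $V$. Its eigenvalues on $\fu$, other than $1$, are eigenvalues of $G$ on the upper central factors of $G\cap U$. These factors become finitely generated over $\Z_{(p)}$ on localizing at any $p\notin\pi$. So the eigenvalues are $\pi$-units.

Let $V'$ be the largest $T_0$-invariant subspace of $V$ on which all eigenvalues of $T_0$ are $\pi$-units. It is invariant under $T$ and $\fu$. If it were nonzero, it would contain a nonzero $a\in A$ with $\fu a=0$. Then $\Z Ga=\Z Ta$ would lie in a finitely generated $\Z[\pi^{-1}]$-module, contrary to hypothesis. So $V'=0$, which gives the first assertion.

Averaging elements in $\Z T$ therefore annihilate $\Lambda\fu\otimes V$ and $\Hom(\Lambda\fu,V)$. They also annihilate every $X_p$, and $\Hom(\Lambda\fu,\prod_pV_p)$, since $V_p$ is a quotient of $V\otimes\Q_p$. The conditions of Theorem~B follow.
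\end{proof}

We close with three examples. The first shows that finiteness is not determined by the spectra, the eigenvalues, or even the algebraic hull with its action on $V$.

\begin{example}
Let $I$ be a $\Z[1/2]$-submodule of $\Q$ containing $1$. Let $N$ be the group of upper unitriangular $3\times3$ matrices with corner entry in $I$ and the other entries in $\Z[1/2]$. Put $G=N\rtimes\langle g\rangle$, where $g=\operatorname{diag}(4,2,1)$. Let $A=\Z[1/2]$, with $N$ acting trivially and $g$ acting as $1/4$. Then
\[
L=\Z[1/2]x\oplus\Z[1/2]y\oplus Iz\oplus\Z w,\qquad[x,y]=z,
\]
with $z$ and $w$ central, and $t(g)$ has eigenvalues $2,2,4,1$. The complex $(\Lambda L\otimes A)^T$ consists of two copies of the inclusion $\Z[1/2]\to I$. So $H_1(G,A)$ and $H_2(G,A)$ are isogenous to $I/\Z[1/2]$, and the other homology groups are finite.

For $I=\Z[1/2]$ all the homology is finite, although $A$ has the same spectrum as $G$. For $I=\Z[1/6]$ and $n=1$, only condition (b) of Theorem~\ref{degree}(i) fails. For $I=\sum_pp^{-1}\Z[1/2]$ and $n=1$, only (c) fails, and the spectrum of $G$ is still $\{2\}$.
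\end{example}

The second shows that the condition on $\hat V$ cannot be omitted from Theorem~B(ii).

\begin{example}
Let $G=(\Z[1/6]x_1\oplus\Z[1/6]x_2)\rtimes\langle g\rangle$, where $g$ acts as $2$. Let
\[
A=\Z[1/2]e_0\oplus\Z[1/6]e_1\oplus\Z[1/6]e_2.
\]
The element $ax_1+bx_2$ sends $e_0$ to $e_0+ae_1+be_2$ and fixes $e_1$ and $e_2$. The element $g$ acts as $\operatorname{diag}(2,4,4)$. Here $L$ is abelian, with one further generator $w$ that acts trivially and is fixed by $T$.

The differential maps the span of the cochains $x_i^*\otimes e_0$ isomorphically onto that of the $x_1^*\wedge x_2^*\otimes e_i$, for $i=1,2$. These and their products with $w^*$ span the invariant cochains. Hence $H^*(\fu,V)^T=0$, and likewise $H^*(L_p,A_p)^T=0$ for $p\ge5$. The same holds for $p=2$, where $A_2=0$, and for $p=3$, where $L_3=\Z_3w$ and $A_3=\Z_3e_0$. However, $H^1(\fu,V_3)^T=\Q_3^2$. It follows that $H^2(G,A)$ is uncountable.
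\end{example}

The third explains the hypothesis on $\tau(G)$ in Theorem~A.

\begin{example}\label{last}
For each prime $p$, choose a nontrivial finite metabelian $p$-group $G_p$. Let $G$ be their direct sum, a solvable group of finite rank. For $A=\Z_{(p)}$, the Lie ring in Corollary~\ref{local} is zero, whatever $p$ is. Yet $H_1(G,\Z)$ is infinite. In fact $H_n(G,\Z)=\bigoplus_pH_n(G_p,\Z)$ for $n>0$. To know this group up to finite groups is to know $H_n(G_p,\Z)$ exactly for almost all $p$.
\end{example}

\end{document}
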